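\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cK}{\mathscr K}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cT}{\mathscr T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\newcommand{\uH}{\operatorname{\underline{H}}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GrMod}{GrMod}
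\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\Tails}{Tails}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Converse of Beilinson's Theorem]{A Converse of Beilinson's Theorem for Quantum Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
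Let $k$ be a field. We prove that a $k$-linear abelian category is equivalent to $\tails A$ for a graded right coherent AS-regular algebra $A$ over $k$ of Gorenstein parameter $\ell\geq 1$ if and only if it is generated by the orbit of an object $\cO$ under an autoequivalence $s$, the sequence $\{\cO,s\cO,\dots,s^{\ell-1}\cO\}$ is exceptional, and $s^\ell\cO$ lies in the thick subcategory generated by this sequence. All the other hypotheses in the characterization of Mori and Ueyama are therefore redundant. The same conditions characterize $\Tails A$ among Grothendieck categories, without any coherence assumption. We also treat AS-regular algebras over an arbitrary finite dimensional algebra $R$ of finite global dimension. There two more conditions are needed, and they can be omitted exactly when $R$ is simple.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
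In 1978, A. A. Beilinson \cite{Be} showed that $\{\cO,\cO(1),\dots,\cO(n)\}$ is a full exceptional sequence on $\PP^n$. In the noncommutative projective geometry of M. Artin and J. J. Zhang \cite{AZ}, the role of $\coh\PP^n$ is played by the quantum projective spaces, that is, the categories $\tails A$ with $A$ an AS-regular algebra. H. Minamoto and I. Mori \cite{MM} extended Beilinson's theorem to these categories, the length of the sequence being the Gorenstein parameter of $A$. The subject of this paper is the converse.

\begin{question}\label{ques}
Is an abelian category a quantum projective space as soon as Beilinson's theorem holds in it?
\end{question}

The known characterization asks for much more. Let $R$ be a finite dimensional algebra of finite global dimension over a field $k$. I. Mori and K. Ueyama \cite[Theorem 4.1]{MU} proved that a $k$-linear abelian category $\cC$ is equivalent to $\tails A$ for a graded right coherent AS-regular algebra $A$ over $R$ of positive dimension and of Gorenstein parameter $\ell$ if and only if
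\begin{enumerate}
\item[(AS1)] $\cC$ has a canonical bimodule, that is, an autoequivalence $-\otimes\omega_\cC$ of which some shift is a Serre functor of $\cD^b(\cC)$, and
\item[(AS2)] there is an ample pair $(\cO,s)$ with $\End_\cC(\cO)\cong R$ such that $\{s^i\cO\}_{i\in\ZZ}$ is a full geometric relative helix of period $\ell$.
\end{enumerate}
The last condition means that any $\ell$ consecutive terms form a full relative exceptional sequence, that $s^{i+\ell}\cO\otimes\omega_\cC\cong s^i\cO$, and that $\Ext^q_\cC(\cO,s^i\cO)=0$ for all $q>0$ and all $i\geq 0$ (the helix is \emph{geometric}). The version for $\ZZ$-algebras, due to I. Mori and A. Nyman \cite{MN}, keeps the canonical bimodule, ampleness, fullness, the geometric property and coherence. Coherence is a real restriction, since V. G\'elinas \cite{G} found AS-regular algebras of every dimension $\geq 4$ which are not graded coherent.

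For an object $\cO\in\cC$, a $k$-linear autoequivalence $s$ of $\cC$ and an integer $\ell\geq 1$, consider the following conditions.
\begin{enumerate}
\item[(B1)] Every object of $\cC$ is a quotient of a finite direct sum of objects $s^i\cO$, $i\in\ZZ$.
\item[(B1)$'$] $\cC$ is a Grothendieck category, and $\{s^i\cO\}_{i\in\ZZ}$ is a family of generators.
\item[(B2)] $\End_\cC(\cO)\cong R$, the sequence $\{\cO,\dots,s^{\ell-1}\cO\}$ is relative exceptional, and $s^\ell\cO$ lies in the thick subcategory of $\cD^b(\cC)$ that it generates.
\item[(B3)] For some $n$, we have $\Ext^q_\cC(s^\ell\cO,\cO)=0$ if $q\neq n$, and $\Ext^n_\cC(s^\ell\cO,\cO)\cong \Hom_k(R,k)$ as left $R$-modules.
\item[(B4)] $\Ext^q_\cC(\cO,s^i\cO)=0$ for $q>0$ and $1\leq i\leq\ell$.
\end{enumerate}
For $R=k$, condition (B2) holds whenever $\{\cO,\dots,s^{\ell-1}\cO\}$ is a full exceptional sequence. Our main result answers Question \ref{ques} affirmatively for categories generated by the $s^i\cO$.

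\begin{theorem}[Theorem \ref{thm.main}]
Let $\cC$ be a $k$-linear abelian category, and suppose that $R$ is simple, for example $R=k$.
\begin{enumerate}
\item $\cC\cong\tails A$ for a graded right coherent AS-regular algebra $A$ over $R$ of Gorenstein parameter $\ell$ if and only if some pair $(\cO,s)$ satisfies \textup{(B1)} and \textup{(B2)}.
\item $\cC\cong\Tails A$ for an AS-regular algebra $A$ over $R$ of Gorenstein parameter $\ell$ if and only if some pair $(\cO,s)$ satisfies \textup{(B1)$'$} and \textup{(B2)}.
\end{enumerate}
For arbitrary $R$, both statements hold once \textup{(B3)} and \textup{(B4)} are added.
\end{theorem}

Thus, over $k$, the canonical bimodule, the helix relation, the geometric property, fullness and the second ampleness axiom all follow from (B1) and (B2). Not even $\Hom$-finiteness is assumed, and in (2) the object $\cO$ is not assumed to be finitely generated or compact. The central step is Theorem \ref{thm.van}, which deduces the vanishing of $\Ext^q_\cC(\cO,s^i\cO)$ for $q>0$ and $i\geq0$ from (B2) alone.

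In the last section, we show that the natural further strengthenings are false. Condition (B1) cannot be dropped, even for a noetherian category in which the sequence is full (Theorem \ref{thm.noeth}). Condition (B3) cannot be dropped for any $R$ which is not simple (Proposition \ref{prop.simple}). Finally, (B4) cannot be dropped for general $R$, even if one is then allowed to change $R$, $\ell$ and the pair: we exhibit a smooth Fano sevenfold with a tilting bundle whose category of coherent sheaves is not a quantum projective space over any algebra (Theorem \ref{thm.fano}).

Several earlier ideas enter the proofs. The passage from a geometric helix to a regular algebra goes back to Bondal and Polishchuk \cite{BP}; see also \cite{MU,MN,OU}. They also proved that a full exceptional sequence of sheaves on a smooth projective variety $X$ generates a geometric helix if its length is $\dim X+1$ \cite[Proposition 3.3]{BP}. Theorem \ref{thm.van} uses the autoequivalence $s$ in place of this restriction on the length. Its proof is a leading term argument in the spirit of the amplitude inequalities for differential graded modules \cite{J,Sc}. That a helix relation forces fullness was shown for Fano varieties by Bondal \cite[Theorem 4.1]{B}. Lowen's form of the Gabriel--Popescu theorem \cite{L} was used to recognize categories of tails by De Deken and Lowen \cite{DL}. The ``only if'' parts of the main result are essentially contained in \cite{MM,MU}.

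\subsection{Notation}
Categories and functors are $k$-linear, modules are right modules unless stated otherwise, and $D=\Hom_k(-,k)$. The letter $R$ always denotes a nonzero finite dimensional algebra of finite global dimension.

For an abelian category $\cC$ and $X,Y$ in its derived category, we write $\Ext^q(X,Y)=\Hom(X,Y[q])$ and $\Ext^*(X,Y)=\bigoplus_q\Ext^q(X,Y)$. We denote by $\<X_1,\dots,X_r\>$ the thick subcategory of $\cD^b(\cC)$ generated by $X_1,\dots,X_r$, and by $\add X$ the category of direct summands of finite direct sums of copies of $X$. As in \cite{MU}, a sequence $\{X_1,\dots,X_r\}$ is \emph{relative exceptional} if $\gldim\End(X_i)<\infty$, $\Ext^q(X_i,X_i)=0$ for $q\neq0$, and $\Ext^*(X_i,X_j)=0$ for $j<i$. It is \emph{exceptional} if moreover $\End(X_i)=k$, and \emph{full} if $\<X_1,\dots,X_r\>=\cD^b(\cC)$.

Let $A$ be a locally finite $\NN$-graded algebra, and $\GrMod A$ the category of graded modules, with the shift $M(t)_i=M_{t+i}$. We compute $\Hom_A$, $\Ext_A$ and $\gldim A$ in $\GrMod A$, and put $\uExt^q_A(M,N)=\bigoplus_t\Ext^q_A(M,N(t))$. Recall that $\gldim A$ is the supremum of the projective dimensions of the graded simple modules (see \cite[Section 2]{MM}). A module is \emph{perfect} if it has a finite resolution by finitely generated graded projective modules. It is \emph{torsion} if each of its elements is annihilated by some $A_{\geq m}$.

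If the right ideals $A_{\geq m}$ are finitely generated, then the torsion modules form a localizing subcategory of $\GrMod A$. We write $\pi:\GrMod A\to\Tails A$ for the quotient functor and put $\cA=\pi A$. If $A$ is graded right coherent (that is, $A$ and $A/A_{\geq1}$ are coherent graded modules), then $\tails A$ denotes the category of finitely presented graded modules modulo the finite dimensional ones.

A \emph{pair} $(\cO,s)$ for $\cC$ consists of an object and an autoequivalence. We may treat $s$ as an automorphism of $\cC$ (see \cite[Section 4]{AZ}). We put
$$E_i:=s^i\cO,$$
and identify $\Ext^q(E_i,E_j)$ with $\Ext^q(E_0,E_{j-i})$ by means of $s^{-i}$. Composition makes $B(\cC,\cO,s):=\bigoplus_{i\in\ZZ}\Hom(E_0,E_i)$ a graded algebra, and $\uH^q(M):=\bigoplus_{i\in\ZZ}\Ext^q(E_{-i},M)$ a graded right module over it for every $M\in\cC$.

\section{Preliminaries}

\subsection{Ampleness and Generation}

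\begin{definition}[\cite{AZ}]
A pair $(\cO,s)$ for an abelian category $\cC$ is \emph{ample} if
\begin{enumerate}
\item[(A1)] every object is a quotient of a finite direct sum of objects $E_i$ with $i\leq0$, and
\item[(A2)] for every epimorphism $M\to N$, the map $\Hom(E_i,M)\to\Hom(E_i,N)$ is surjective for all $i\ll0$.
\end{enumerate}
\end{definition}

We will use two reconstruction theorems. The first is the coherent form of the theorem of Artin and Zhang.

\begin{theorem}[{\cite{P}, \cite[Theorem 2.6 (2)]{MU}}]\label{thm.AZ}
Let $(\cO,s)$ be an ample pair for a $\Hom$-finite abelian category $\cC$. Then $A=B(\cC,\cO,s)_{\geq0}$ is graded right coherent, and there is an equivalence $\cC\cong\tails A$ taking $(\cO,s)$ to $(\cA,(1))$.
\end{theorem}

The second is a special case of Lowen's generalization of the Gabriel--Popescu theorem.

\begin{theorem}[{\cite[Theorem 1.2]{L}}]\label{thm.GP}
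Let $u:\fa\to\cC$ be a faithful additive functor from a small preadditive category to a Grothendieck category. Assume that
\begin{enumerate}
\item[(G)] the objects $uU$, $U\in\fa$, generate $\cC$, and
\item[(F)] for every morphism $c:uU\to uV$, there are morphisms $f_\lambda:U_\lambda\to U$ in $\fa$ such that the $uf_\lambda$ are jointly epimorphic and each $c\circ uf_\lambda$ is the image of a morphism of $\fa$.
\end{enumerate}
Then the functor $\cC\to\Mod\fa$, $M\mapsto\Hom(u(-),M)$, is fully faithful and has an exact left adjoint.
\end{theorem}

\subsection{AS-regular Algebras over $R$}

\begin{definition}[{\cite[Definition 3.1]{MM}}]
A locally finite $\NN$-graded algebra $A$ with $A_0=R$ is \emph{AS-regular over $R$} of dimension $d$ and of Gorenstein parameter $\ell$ if $\gldim A=d<\infty$, $\uExt^q_A(R,A)=0$ for $q\neq d$, and $\uExt^d_A(R,A)\cong DR(\ell)$ both as a graded left and as a graded right $A$-module.
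\end{definition}

No growth condition is imposed. If $d=0$, then $A=R$ and $\ell=0$; we always assume $d\geq1$. We record one direction of the characterization of Mori and Ueyama.

\begin{theorem}[{\cite[Theorem 4.1 and its proof]{MU}}]\label{thm.MU}
If $A$ is a graded right coherent AS-regular algebra over $R$ of dimension $d$ and of Gorenstein parameter $\ell$, then $\tails A$ has global dimension $d-1$ and satisfies \textup{(AS1)}, with Serre functor $-\otimes\omega_{\tails A}[d-1]$. The pair $(\cA,(1))$ satisfies \textup{(AS2)}.
\end{theorem}

The next two lemmas are close to \cite[Sections 3 and 4]{MM}. We prove them in the form needed below. In both, $A$ is AS-regular over $R$ of dimension $d$ and of Gorenstein parameter $\ell$, and is not assumed to be coherent.

\begin{lemma}\label{lem.perf}
The module $A_{\geq1}$ has a finite resolution by finitely generated projective modules generated in degrees $1,\dots,\ell$. In particular, $\ell\geq1$, and all finite dimensional graded modules and all the modules $A_{\geq m}$ are perfect.
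\end{lemma}

\begin{proof}
Put $\overline R=R/\rad R$. Each term of the minimal graded projective resolution of $\overline R$ over $A$ is a direct sum of summands of modules $A(-a)$, $a\geq0$, with finitely many summands for each $a$. Such a sum is also a product in $\GrMod A$. The resolution is finite, and $\Ext^*_A(R,A(t-a))=0$ unless $t-a=-\ell$. Hence $\Ext^*_A(R,\overline R(t))=0$ for $t<-\ell$. This says that the terms of the minimal resolution of $R$ are generated in degrees $\leq\ell$. They are locally finite, so they are finitely generated. Removing the projective cover $A\to R$ leaves the required resolution of $A_{\geq1}$, and $A_{\geq1}\neq0$ since $d\geq1$. As $\gldim R<\infty$, every finite dimensional $R$-module is perfect over $A$, and the rest follows by taking extensions and kernels.
\end{proof}

\begin{lemma}\label{lem.tails}
The objects $\cA(i)$, $i\in\ZZ$, are compact generators of $\cD(\Tails A)$. The pair $(\cA,(1))$ for $\Tails A$ satisfies \textup{(B1)$'$}, \textup{(B2)}, \textup{(B3)} and \textup{(B4)}, with $n=d-1$.
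\end{lemma}

\begin{proof}
We claim that, for $X\in\cD(\GrMod A)$, the functor $\pi$ induces an isomorphism
\begin{equation}\label{eq.lim}
\varinjlim_m\Ext^q_A(A_{\geq m},X)\cong\Ext^q(\cA,\pi X).
\end{equation}
The left side vanishes if $X$ is a finite dimensional module, because the minimal resolution of $A_{\geq m}$ lies in degrees $\geq m$. Since $A_{\geq m}$ is perfect, it then vanishes for every torsion module. It follows that it vanishes for every complex with torsion cohomology, by the spectral sequence with terms $\Ext^p_A(A_{\geq m},h^qX)$, in which $0\leq p\leq d$. Let $\sigma$ be the right adjoint of $\pi$ on the unbounded derived categories, so that $\pi\sigma\cong\id$. The cone of $X\to\sigma\pi X$ has torsion cohomology, so we may replace $X$ by $\sigma\pi X$. Now \eqref{eq.lim} follows by adjunction from $\pi A_{\geq m}=\cA$.

Since $A_{\geq m}$ is perfect and $\pi$ is essentially surjective and preserves direct sums, \eqref{eq.lim} shows that $\cA$ is compact. If $\Ext^*(\cA(i),Y)=0$ for all $i$, then $\sigma Y=0$, so $Y=0$. This proves the first assertion, and (B1)$'$ is clear.

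The $R$-module $A_j$ has a finite projective resolution. Hence, regarding it as a subquotient of $A$ in degree $j$, we have $\Ext^*_A(A_j,A(i))=0$ unless $i+j=-\ell$. By \eqref{eq.lim}, $\Ext^*(\cA,\cA(i))=A_i$, concentrated in cohomological degree $0$, for all $i>-\ell$, and
$$\Ext^q(\cA,\cA(-\ell))\cong\Ext^q_A(A_{\geq1},A(-\ell))\cong\Ext^{q+1}_A(R,A(-\ell))$$
as left $R$-modules. Finally, $\cA\in\<\cA(-\ell),\dots,\cA(-1)\>$ by Lemma \ref{lem.perf}. These facts give (B2), (B3) and (B4).
\end{proof}

\section{Exceptional Sequences of Shifts}

\emph{In this section, $\cC$ is an arbitrary abelian category and $(\cO,s)$ is a pair satisfying \textup{(B2)}.} We put $\cD:=\<E_0,\dots,E_{\ell-1}\>$. By assumption, $E_\ell\in\cD$ and
\begin{equation}\label{eq.exc}
\Ext^q(E_0,E_i)=0\qquad\text{for }-\ell<i\leq0,\quad(q,i)\neq(0,0).
\end{equation}
We use the following standard fact. If $T\in\cC$ and $\Ext^q(T,T)=0$ for $q>0$, then the natural functor $\cK^b(\add T)\to\<T\>$ is an equivalence, and $\Hom(T,-)$ identifies $\add T$ with the category of finitely generated projective $\End(T)$-modules.

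\subsection{Duality}

\begin{lemma}\label{lem.tower}
There are distinguished triangles
$$Y_j\to X_{j-1}\to X_j\to Y_j[1]\qquad(0\leq j\leq\ell)$$
with $X_{-1}=X_\ell=0$, $X_0=E_\ell$ and $Y_j\in\<E_{\ell-j}\>$. The resulting morphism $E_\ell\to X_{\ell-1}\cong Y_\ell$ has its cone in $\<E_1,\dots,E_{\ell-1}\>$, and it induces isomorphisms
\begin{equation}\label{eq.ends}
\Ext^*(E_\ell,E_\ell)\cong\Ext^*(E_\ell,Y_\ell),\qquad\Ext^*(Y_\ell,E_0)\cong\Ext^*(E_\ell,E_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathscr U,\mathscr V$ be thick subcategories of $\cD^b(\cC)$ with $\Hom(\mathscr V,\mathscr U)=0$. The objects $X$ admitting a triangle $V\to X\to U\to V[1]$ with $V\in\mathscr V$ and $U\in\mathscr U$ form a triangulated subcategory. It is thick, because these triangles are functorial and $\cD^b(\cC)$ is idempotent complete \cite{BS}. Start with $X_0=E_\ell$ and $Y_0=E_\ell[-1]$, and apply this successively to $\mathscr V=\<E_{\ell-j}\>$ and $\mathscr U=\<E_0,\dots,E_{\ell-j-1}\>$ for $j=1,\dots,\ell$. This gives the triangles and the assertion on the cone. The isomorphisms follow because $\Ext^*(E_\ell,E_i)=0=\Ext^*(E_i,E_0)$ for $0<i<\ell$.
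\end{proof}

\begin{remark}\label{rem.div}
Suppose that $R$ is simple. Then $\cO$ is a direct sum of copies of an object $\cO'$ whose endomorphism algebra is a division algebra, and $(\cO',s)$ satisfies (B2). If $(\cO',s)$ satisfies (B3) or (B4), then so does $(\cO,s)$; for (B3), note that a finite dimensional module over a simple algebra is determined by its dimension. So we may assume that $R$ is a division algebra when proving these conditions. In that case, every object of $\<E_i\>$ is a finite direct sum of objects $E_i[a]$.
\end{remark}

\begin{lemma}\label{lem.B3}
If $R$ is simple, then \textup{(B3)} holds.
\end{lemma}

\begin{proof}
Assume that $R$ is a division algebra, and write $Y_\ell$ as a direct sum of $c$ objects $E_0[a]$. By \eqref{eq.ends}, $\dim_kR=c\cdot\dim_k\Ext^*(E_\ell,E_0)$. Each $\Ext^q(E_\ell,E_0)$ is a left vector space over $R$. Hence exactly one of them is nonzero, and this one is of dimension one over $R$, so it is isomorphic to $DR$.
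\end{proof}

Whenever (B3) holds, we fix an isomorphism $\Ext^n(E_\ell,E_0)\cong DR$ of left $R$-modules and let $\tr:\Ext^n(E_\ell,E_0)\to k$ be its composite with evaluation at $1\in R$.

\begin{lemma}\label{lem.dual}
Assume \textup{(B3)}. Then $E_i\in\cD$ for all $i\in\ZZ$. For $X\in\cD$, the space $\Ext^*(E_\ell,X)$ is finite dimensional, and the natural map
$$\Hom(X,E_0[n])\to D\Hom(E_\ell,X),\qquad\xi\mapsto(\eta\mapsto\tr(\xi\circ\eta)),$$
is bijective. In particular:
\begin{enumerate}
\item $\Ext^*(E_i,E_j)$ is finite dimensional, and $\Ext^q(E_i,E_j)=0$ for $q>n$, for all $i,j\in\ZZ$;
\item $\Ext^n(E_\ell,E_0)\cong DR$ also as a right module over $R\cong\End(E_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Hom(-,E_0)$ induces a duality between $\<E_0\>\cong\cK^b(\add E_0)$ and the bounded derived category of finite dimensional left $R$-modules. By \eqref{eq.ends}, it sends $Y_\ell$ to $DR[-n]$, which generates that category since $\gldim R<\infty$. Hence $E_0\in\<Y_\ell\>\subset\<E_1,\dots,E_\ell\>=s\cD$. Together with $E_\ell\in\cD$, this gives $s\cD=\cD$, so all $E_i$ lie in $\cD$.

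The map in the statement is a morphism of cohomological functors, so it suffices to check the next two assertions on the shifts of $E_0,\dots,E_{\ell-1}$. For $X=E_0[n]$, the map is bijective by the choice of $\tr$. For all other $X=E_i[q]$ with $0\leq i<\ell$, both sides are zero by \eqref{eq.exc} and (B3).

Taking $X=E_{\ell+j-i}[q]$, we get $D\Ext^q(E_i,E_j)\cong\Ext^{n-q}(E_{\ell+j-i},E_0)$. The right side is zero for $q>n$, since both objects lie in $\cC$. This gives (1). Taking $X=E_\ell$ gives (2).
\end{proof}

\subsection{Vanishing}

The following theorem is the key to the main result.

\begin{theorem}\label{thm.van}
If $R$ is simple, then $\Ext^q(E_0,E_i)=0$ for all $q>0$ and all $i>-\ell$. In particular, \textup{(B4)} holds.
\end{theorem}

\begin{proof}
By Remark \ref{rem.div}, we may assume that $R$ is a division algebra. Suppose that the assertion fails. By Lemmas \ref{lem.B3} and \ref{lem.dual} (1), there is a largest integer $m$ such that $\Ext^m(E_0,E_i)\neq0$ for some $i>-\ell$, and $m\geq1$. Let $i_0$ be the smallest such $i$. By \eqref{eq.exc}, $i_0\geq1$.

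Each object $Y_j$ of Lemma \ref{lem.tower} is a finite direct sum of objects $E_{\ell-j}[a]$, and $Y_0\neq0$. Let $p$ be the largest $a$ occurring in any of $Y_0,\dots,Y_\ell$, and let $j_0$ be the smallest $j$ such that $E_{\ell-j}[p]$ occurs in $Y_j$. Put
$$Z:=E_{\ell-j_0+i_0}[m+p].$$
For a summand $E_{\ell-j}[a]$ of $Y_j$ and $e\in\ZZ$, we have
$$\Hom(E_{\ell-j}[a],Z[e])=\Ext^{m+(p-a)+e}(E_0,E_{i_0+j-j_0}).$$
Here $i_0+j-j_0>-\ell$, because $i_0\geq1$ and $0\leq j,j_0\leq\ell$. Therefore the following hold.
\begin{enumerate}
\item[(a)] $\Hom(Y_{j_0},Z)\neq0$, by the choice of $m$ and $i_0$.
\item[(b)] $\Hom(Y_j,Z[1])=0$ for every $j$, since $m+(p-a)+1>m$.
\item[(c)] $\Hom(Y_j,Z[-1])=0$ for $j<j_0$. Indeed, here $a<p$, so that $m+(p-a)-1\geq m$, while $i_0+j-j_0<i_0$.
\end{enumerate}
Since $X_{-1}=0$, the object $X_{j_0-1}$ is an iterated extension of the $Y_j[1]$ with $j<j_0$, so $\Hom(X_{j_0-1},Z)=0$ by (c). Since $X_\ell=0$, the object $X_{j_0}$ is an iterated extension of the $Y_j$ with $j>j_0$, so $\Hom(X_{j_0},Z[1])=0$ by (b). The exact sequence
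$$\Hom(X_{j_0-1},Z)\to\Hom(Y_{j_0},Z)\to\Hom(X_{j_0},Z[1])$$
now contradicts (a).
\end{proof}

For arbitrary $R$, the same conclusion follows from finitely many of its cases. For tilting objects on varieties and $s=-\otimes\omega^{-1}$, this is known; compare \cite[Theorem 1]{BF} and \cite[Section 7.2]{HIMO}.

\begin{proposition}\label{prop.res}
Assume \textup{(B4)}. Then there is an exact sequence
\begin{equation}\label{eq.res}
0\to F_r\to\cdots\to F_1\to F_0\to E_0\to0
\end{equation}
in $\cC$ with $F_j\in\add(E_{-\ell}\oplus\cdots\oplus E_{-1})$. Moreover:
\begin{enumerate}
\item $\Ext^q(E_0,E_i)=0$ for all $q>0$ and all $i>-\ell$;
\item for all $i,N\in\ZZ$, the object $E_i$ is a quotient of a finite direct sum of objects $E_t$ with $t\leq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=E_{-\ell}\oplus\cdots\oplus E_{-1}$. By \eqref{eq.exc} and (B4), $\Ext^q(T,T\oplus E_0)=0$ for $q\neq0$. Since $E_0\in\<T\>$, it is isomorphic to a bounded complex $F$ over $\add T$. The complex $\Hom(T,F)$ of projective $\End(T)$-modules has cohomology $\Ext^*(T,E_0)$, which is concentrated in degree $0$. So, up to homotopy equivalence, $F$ has no terms in positive degrees. This gives \eqref{eq.res}.

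Applying $s^i$ to \eqref{eq.res} gives a finite left resolution of $E_i$ by objects of $\add(E_{i-\ell}\oplus\cdots\oplus E_{i-1})$. Starting from \eqref{eq.exc}, we obtain (1) by dimension shifting and induction on $i\geq1$. Assertion (2) follows by iterating the shifts of the epimorphism $F_0\to E_0$.
\end{proof}

\subsection{Regularity}

The next theorem does not use any generation hypothesis.

\begin{theorem}\label{thm.reg}
Assume \textup{(B3)} and \textup{(B4)}. Then $A=B(\cC,\cO,s)_{\geq0}$ is AS-regular over $R$ of dimension $n+1$ and of Gorenstein parameter $\ell$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.dual} (1), $A$ is locally finite. For $M\in\cC$, put $P(M)=\uH^0(M)_{\geq1}\in\GrMod A$. By \eqref{eq.exc},
$$P(E_t)=A(t)_{\geq1}\qquad\text{for }t\geq-\ell.$$
In particular, $P(E_{-j})=A(-j)$ for $1\leq j\leq\ell$. So the modules $P(F_j)$ coming from \eqref{eq.res} are finitely generated projective, they are generated in degrees $1,\dots,\ell$, and $\Hom(F_j,M)\cong\Hom_A(P(F_j),P(M))$ for every $M$. By Proposition \ref{prop.res} (1), the functors $\Ext^q(E_{-i},-)$ with $q>0$ and $i\geq1$ vanish on all terms of \eqref{eq.res}. Hence $P(F_\bullet)$ is a projective resolution of $P(E_0)=A_{\geq1}$, and $R$ is a perfect $A$-module.

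If $t<-\ell$, then $\Hom_A(P(F_j),A(t))=0$ and $A_t=0$, so $\Ext^*_A(R,A(t))=0$.

Let $t\geq-\ell$. Then $\Hom_A(P(F_\bullet),A(t))\cong\Hom(F_\bullet,E_t)$. Since $\Ext^q(F_j,E_t)=0$ for $q>0$ by Proposition \ref{prop.res} (1), we obtain
\begin{equation}\label{eq.cmp}
\Ext^q_A(A_{\geq1},A(t))\cong\Ext^q(E_0,E_t).
\end{equation}
This is an isomorphism of $R$-$R$ bimodules: an endomorphism of $E_t$ or $E_0$ induces left multiplication by the corresponding element of $R$ on $P(E_t)$ or $P(E_0)$, and endomorphisms of $E_0$ lift to $F_\bullet$. Under \eqref{eq.cmp}, the restriction map $\Hom_A(A,A(t))\to\Hom_A(A_{\geq1},A(t))$ is the inclusion $A_t\subset\Hom(E_0,E_t)$.

For $t>-\ell$, this inclusion is an equality and \eqref{eq.cmp} vanishes for $q>0$, so $\Ext^*_A(R,A(t))=0$. For $t=-\ell$, we have $A_t=0$, so $\Ext^{q+1}_A(R,A(-\ell))\cong\Ext^q(E_\ell,E_0)$ for all $q$. By (B3) and Lemma \ref{lem.dual} (2), it follows that $\uExt^q_A(R,A)=0$ for $q\neq n+1$, and that $\uExt^{n+1}_A(R,A)\cong DR(\ell)$ on either side.

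Let $S$ be a simple $R$-module. It is perfect over $A$, since $R$ is perfect and $\gldim R<\infty$. As $DR$ is an injective $R$-module, the change of rings spectral sequence gives
$$\uExt^q_A(S,A)\cong\Hom_R(S,\uExt^q_A(R,A)),$$
which is nonzero exactly for $q=n+1$. Hence $S$ has projective dimension $n+1$ over $A$, and $\gldim A=n+1$.
\end{proof}

\section{Main Result}

We first extend Lemma \ref{lem.dual} to all complexes over $\Tails A$.

\begin{lemma}\label{lem.serre}
Let $A$ be AS-regular over $R$ of dimension $n+1$ and of Gorenstein parameter $\ell$. Then $\Hom(Y,\cA(j)[n])\cong D\Hom(\cA(j+\ell),Y)$ for all $Y\in\cD(\Tails A)$ and $j\in\ZZ$.
\end{lemma}

\begin{proof}
We may assume $j=0$. By Lemma \ref{lem.tails}, the natural map of Lemma \ref{lem.dual} is defined for every $Y$, and it is bijective for $Y=\cA(i)[q]$. Since $\cA(\ell)$ is compact, both sides send direct sums to products. So the map is bijective on the localizing subcategory generated by the compact generators $\cA(i)$, which is $\cD(\Tails A)$.
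\end{proof}

\begin{theorem}\label{thm.main}
Let $\cC$ be a $k$-linear abelian category, $R$ a finite dimensional algebra of finite global dimension, and $\ell\geq1$.
\begin{enumerate}
\item $\cC\cong\tails A$ for a graded right coherent AS-regular algebra $A$ over $R$ of Gorenstein parameter $\ell$ if and only if some pair $(\cO,s)$ satisfies \textup{(B1)}, \textup{(B2)}, \textup{(B3)} and \textup{(B4)}.
\item $\cC\cong\Tails A$ for an AS-regular algebra $A$ over $R$ of Gorenstein parameter $\ell$ if and only if some pair $(\cO,s)$ satisfies \textup{(B1)$'$}, \textup{(B2)}, \textup{(B3)} and \textup{(B4)}.
\item If $R$ is simple, then \textup{(B3)} and \textup{(B4)} follow from \textup{(B2)}.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, one can take $A=B(\cC,\cO,s)_{\geq0}$. This algebra has dimension $n+1$, and the equivalence takes $(\cO,s)$ to $(\cA,(1))$.
\end{theorem}

\begin{proof}
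Assertion (3) is Lemma \ref{lem.B3} together with Theorem \ref{thm.van}. We prove (2) before (1).

(2) $(\Rightarrow)$ This is Lemma \ref{lem.tails}.

$(\Leftarrow)$ By Theorem \ref{thm.reg}, $A=B(\cC,\cO,s)_{\geq0}$ is AS-regular over $R$ of dimension $n+1$ and of Gorenstein parameter $\ell$. Let $\fa$ be the full subcategory of $\GrMod A$ on the objects $A(i)$, so that $\Mod\fa=\GrMod A$. The inclusions $A_{j-i}\subset\Hom(E_i,E_j)$ define a faithful functor $u:\fa\to\cC$ with $uA(i)=E_i$. It satisfies (G) by (B1)$'$. It satisfies (F) by Proposition \ref{prop.res} (2) with $N=\min\{i,j\}$, since all morphisms $E_t\to E_i$ and $E_t\to E_j$ with $t\leq N$ come from $\fa$. By Theorem \ref{thm.GP}, $\Gamma:=\uH^0:\cC\to\GrMod A$ is fully faithful and has an exact left adjoint $\Phi$, which extends $u$.

The functor $\Phi$ sends the presentation $P(F_0)\to A$ of $R$ to the epimorphism $F_0\to E_0$, and likewise for its shifts. So $\Phi$ annihilates all $R(i)$, and hence all torsion modules. Therefore $\Phi=\overline\Phi\pi$ for an exact functor $\overline\Phi:\Tails A\to\cC$. For $M\in\cC$, the functor $\Hom_A(-,\Gamma M)\cong\Hom(\Phi(-),M)$ inverts morphisms with torsion kernel and cokernel. It follows that $\pi\Gamma$ is right adjoint to $\overline\Phi$. In particular, $\pi\Gamma$ preserves injective objects.

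We claim that $\overline\Phi\cN=0$ implies $\cN=0$. Let $I^\bullet$ be an injective resolution of $E_j$ in $\cC$. The cohomology modules of $\Gamma I^\bullet$ are the $\uH^q(E_j)$. For $q>0$, they vanish in large degrees by Proposition \ref{prop.res} (1), and so does $\uH^0(E_j)/A(j)$. All these modules are thus torsion, so $\pi\Gamma I^\bullet$ is an injective resolution of $\cA(j)$. If $\overline\Phi\cN=0$, then
$$\Hom(\cN,\pi\Gamma I^\bullet)\cong\Hom(\overline\Phi\cN,I^\bullet)=0,$$
so $\Ext^n(\cN,\cA(j))=0$ for all $j$. By Lemma \ref{lem.serre}, $\Hom(\cA(j+\ell),\cN)=0$ for all $j$. Hence $\cN=0$, as claimed.

The counit $\overline\Phi\pi\Gamma\to\id$ is an isomorphism, since $\Gamma$ is fully faithful. So $\overline\Phi$ inverts the unit, and the unit is an isomorphism by the claim and the exactness of $\overline\Phi$. Thus $\pi\Gamma$ is an equivalence. It satisfies $\pi\Gamma\cO\cong\cA$ and $\pi\Gamma\circ s\cong(1)\circ\pi\Gamma$.

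(1) $(\Rightarrow)$ By Theorem \ref{thm.MU}, the pair $(\cA,(1))$ satisfies (AS2), which contains (B1), (B2) and (B4). Serre duality and the helix relation give $\Ext^q(\cA(\ell),\cA)\cong D\Ext^{d-1-q}(\cA,\cA)$ as left $R$-modules, where $d$ is the dimension of $A$. This is (B3).

$(\Leftarrow)$ By (B1), every object of $\cC$ is the cokernel of a morphism between finite direct sums of the $E_i$, so $\cC$ is essentially small. The category $\Ind\cC$ of ind-objects is a Grothendieck category, and $\cD^b(\cC)\to\cD^b(\Ind\cC)$ is fully faithful \cite[Theorems 8.6.5 and 15.3.1]{KS}. Extending $s$ to $\Ind\cC$, we get a pair satisfying (B1)$'$, (B2), (B3) and (B4). By (2) and Lemma \ref{lem.serre},
$$D\Ext^q(E_j,M)\cong\Ext^{n-q}(M,E_{j-\ell})=0\qquad\text{for }M\in\cC,\ q>n.$$

We show, by descending induction on $q\geq0$, that for every $M\in\cC$ the space $\Ext^q(E_j,M)$ is finite dimensional for all $j$, and is zero for $j\ll0$ if $q\geq1$. We have just seen this for $q>n$. Choose an exact sequence $0\to K\to F\to M\to0$ with $F$ a finite direct sum of objects $E_i$. The assertion holds for $F$ by Lemma \ref{lem.dual} (1) and Proposition \ref{prop.res} (1). So the inductive step follows from the exact sequence
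$$\Ext^q(E_j,F)\to\Ext^q(E_j,M)\to\Ext^{q+1}(E_j,K).$$

The case $q=0$ and (B1) show that $\cC$ is $\Hom$-finite. The case $q=1$ gives (A2), and (A1) follows from (B1) and Proposition \ref{prop.res} (2). By Theorem \ref{thm.AZ}, $A=B(\cC,\cO,s)_{\geq0}$ is graded right coherent and $\cC\cong\tails A$, with $(\cO,s)$ corresponding to $(\cA,(1))$. The regularity of $A$ is Theorem \ref{thm.reg}.
\end{proof}

Combining this with Theorem \ref{thm.MU}, we recover all the hypotheses of \cite[Theorem 4.1]{MU}.

\begin{corollary}
Let $(\cO,s)$ be a pair for $\cC$ satisfying \textup{(B1)}. Suppose that $\{\cO,\dots,s^{\ell-1}\cO\}$ is an exceptional sequence and that $s^\ell\cO\in\<\cO,\dots,s^{\ell-1}\cO\>$. Then $\cC$ has finite global dimension and a canonical bimodule, $(\cO,s)$ is ample, and $\{s^i\cO\}_{i\in\ZZ}$ is a full geometric helix of period $\ell$.
\end{corollary}

We also obtain a criterion for regularity in which no chain condition and no bound on homological dimensions is assumed.

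\begin{corollary}
Let $A$ be a finitely generated $\NN$-graded algebra with $A_0=k$ and $\uExt^q_A(k,A)=0$ for $q=0,1$. Then $A$ is AS-regular of Gorenstein parameter $\ell$ if and only if $\{\cA,\dots,\cA(\ell-1)\}$ is an exceptional sequence in $\cD^b(\Tails A)$ and $\cA(\ell)\in\<\cA,\dots,\cA(\ell-1)\>$.
\end{corollary}

\begin{proof}
The assumption gives $\Hom(\cA,\cA(i))=\varinjlim_m\Hom_A(A_{\geq m},A(i))=A_i$, so that $A=B(\Tails A,\cA,(1))$. The result follows from Lemma \ref{lem.tails} and Theorem \ref{thm.main}.
\end{proof}

\section{Sharpness of the Conditions}

In this section, a \emph{quantum projective space} is a category equivalent to $\tails A$ for some graded right coherent AS-regular algebra $A$, over any base algebra and of any Gorenstein parameter.

\subsection{Noetherian Categories}

For a noetherian category with a full sequence, (B1) can be weakened further.

\begin{proposition}
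Let $\cC$ be a noetherian abelian category, and $(\cO,s)$ a pair such that $\{E_0,\dots,E_{\ell-1}\}$ is a full exceptional sequence. Then \textup{(B1)} holds if and only if every nonzero object receives a nonzero morphism from some $E_i$.
\end{proposition}

\begin{proof}
Only the ``if'' part needs proof. By the noetherian hypothesis, every $M\in\cC$ has a finite filtration whose factors are quotients of objects $E_i$. By fullness and Lemma \ref{lem.dual}, $\Ext^q(E_j,-)=0$ on $\cC$ for $q>n$. Descending induction on $q\geq1$ now shows that $\Ext^q(E_j,M)=0$ for $j\ll0$: for a quotient of $E_i$, use Theorem \ref{thm.van} and the case $q+1$ for the kernel, and then pass to extensions. By Proposition \ref{prop.res} (2), each factor of the filtration is a quotient of a finite direct sum of objects $E_j$ with $j$ as negative as we like. These epimorphisms lift to $M$ by the case $q=1$, which gives (B1).
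\end{proof}

The remaining hypothesis cannot be removed.

\begin{theorem}\label{thm.noeth}
Over every field, there is a noetherian abelian category $\cC$ with a pair $(\cO,s)$ such that $\{\cO,s\cO,s^2\cO,s^3\cO\}$ is a full exceptional sequence for $\cD^b(\cC)$, but $\cC$ is not a quantum projective space.
\end{theorem}

\begin{proof}
Let $\fg$ be the Lie algebra with basis $x_1,x_2,x_3$ and brackets $[x_1,x_2]=x_3$, $[x_2,x_3]=x_1$, $[x_3,x_1]=x_2$. Let $A$ be its homogenized enveloping algebra, generated in degree one by $\fg$ and a central element $z$, subject to $xy-yx=[x,y]z$ for $x,y\in\fg$. It is a noetherian AS-regular domain of dimension $4$ and of Gorenstein parameter $4$ (see \cite{LV}). Put $\cQ=\tails A$, and let $\cP\in\cQ$ be the image of $A/(\fg)=k[z]$. This is a simple object of rank zero with $\cP(1)\cong\cP$.

We have $\Ext^1(\cP,\cP)=0$. Indeed, an extension of $\cP$ by $\cP$ is represented by an extension $M$ of $k[z]_{\geq m}$ by itself, for some $m\geq 0$. The operators $z^{-1}x$, $x\in\fg$, make $M_m$ an extension of the trivial $\fg$-module by itself. Since $\fg=[\fg,\fg]$, they are zero, so the extension splits.

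Thus $\cT=\add\cP$ is a Serre subcategory of the noetherian category $\cQ$, and hence a torsion class. Let $\cC\subset\cD^b(\cQ)$ be the tilted heart \cite{HRS}, consisting of the objects $X$ with
$$\Hom(\cP,h^0X)=0,\qquad h^1X\in\cT,\qquad h^qX=0\ \text{ for }q\neq0,1.$$
It is stable under $s=(1)$, and it contains $\cN:=\cP[-1]$ and all $\cA(i)$. Every object of $\cQ$ is a quotient of a torsion-free one, so the inclusion of $\cC$ extends to an equivalence $\cD^b(\cC)\cong\cD^b(\cQ)$ by \cite[Proposition 5.4.3]{BV}. Hence $\{\cA,\dots,\cA(3)\}$ is a full exceptional sequence for $\cD^b(\cC)$.

The functor $h^0$ induces an exact functor from $\cC$ to the noetherian category $\cQ/\cT$, with kernel $\add\cN$. So, for an ascending chain $X_1\subset X_2\subset\cdots\subset X$ in $\cC$, there is an $N$ such that $X_i/X_N\cong\cN^{\oplus a_i}$ for all $i\geq N$. Since $a_i\leq\dim_k\Hom(\cN,X/X_N)<\infty$, the chain stabilizes. Hence $\cC$ is noetherian.

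Let $\chi$ be the Euler form. By Serre vanishing and $\cP(1)\cong\cP$, we have $\chi(\cA(i),\cP)=1$ for all $i$. Since $A$ has finite global dimension, it follows that $\chi(X,\cP)=\rk X$ for all $X\in\cD^b(\cQ)$. Therefore
$$\chi(X,\cN)=-\rk h^0X\leq0\qquad\text{for all }X\in\cC.$$
On the other hand, the proof of Theorem \ref{thm.main} (1) shows that, for every nonzero object $M$ of a quantum projective space, there is a $j\ll0$ with $\Hom(E_j,M)\neq0$ and $\Ext^q(E_j,M)=0$ for $q>0$. Then $\chi(E_j,M)>0$. So $\cC$ is not a quantum projective space.
\end{proof}

\subsection{Non-simple Base Algebras}

\begin{proposition}\label{prop.simple}
If $R$ is not simple, then for some $\ell$ there is a pair satisfying \textup{(B1)}, \textup{(B2)} and \textup{(B4)} for a category $\cC$ which is not a quantum projective space.
\end{proposition}

\begin{proof}
If $R$ is not semisimple, take $\cC=\fmod R$, $\cO=R$, $s=\id$ and $\ell=1$. The Serre functor sends $R$ to the module $DR$, so (AS1) would force it to preserve $\cC$, and then $\gldim R=0$.

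Otherwise $R=R_1\times R_2$ with $R_1,R_2$ nonzero and semisimple. Take $\cC=\tails R_1[x,y]\times\tails R_2[z]$ with $\deg x=\deg y=1$ and $\deg z=2$, the product of the standard pairs, and $\ell=2$. The Serre functor shifts the first factor by $1$ and the second by $0$, so (AS1) fails again.
\end{proof}

Finally, we show that the geometric property is essential for general $R$. The obstruction comes from the invariance of Hochschild cohomology under tilting, proved by Buchweitz and Hille \cite{BH}.

\begin{theorem}\label{thm.fano}
Let $k$ be algebraically closed of characteristic $0$, and let
$$X=\{x_0y_0^4+x_1y_1^4+\cdots+x_4y_4^4=0\}\subset Y=\PP^4\times\PP^4.$$
Then $X$ is a smooth Fano sevenfold with a tilting bundle $T$, and the pair $(T,-\otimes\omega_X^{-1})$ is ample and satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B3)} with $\ell=1$. However, the endomorphism algebra of every tilting object of $\cD^b(\coh X)$ has global dimension at least $8$, and $\coh X$ is not a quantum projective space.
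\end{theorem}

\begin{proof}
The second projection makes $X$ a $\PP^3$-bundle over $\PP^4$, and $\omega_X^{-1}=\cO_X(4,1)$ is ample. Put
$$T=\bigoplus_{a=0}^3\bigoplus_{b=0}^4\cO_X(a,4a+b).$$
By the theorems of Beilinson \cite{Be} and Orlov \cite{O}, the summands, ordered lexicographically, form a full exceptional sequence. The groups $\Ext^q(T,T)$ are sums of groups $H^q(\cO_X(u,v))$ with $|u|\leq3$ and $v\geq4u-4$. These vanish for $q>0$, because neither $\cO_Y(u,v)$ nor $\cO_Y(u-1,v-4)$ has higher cohomology. So $T$ is a tilting bundle and $\gldim\End(T)<\infty$. The assertions on the pair follow from the ampleness of $\omega_X^{-1}$ and Serre duality.

Twisting the conormal sequence by $\omega_X^{-1}$ gives
$$0\to\cO_X(3,-3)\to\Omega_Y(4,1)|_X\to\Omega_X\otimes\omega_X^{-1}\to0.$$
On $\PP^4$, the sheaves $\cO(-3)$ and $\Omega(-3)$ have no cohomology at all, while $\cO(i)$ and $\Omega(i)$ have no higher cohomology for $i\geq1$. By the K\"unneth formula, $\cO_Y(3,-3)$ and $\Omega_Y(3,-3)$ have no cohomology, and $\Omega_Y(4,1)$ has no higher cohomology. Hence the middle term above has no higher cohomology, and
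$$H^2(X,\Omega_X\otimes\omega_X^{-1})\cong H^3(X,\cO_X(3,-3))\cong H^4(Y,\cO_Y(2,-7))\neq0.$$
Now $\Omega_X\otimes\omega_X^{-1}\cong\bigwedge^6\mathcal T_X$, where $\mathcal T_X$ is the tangent bundle. The decomposition $\HH^j(X)\cong\bigoplus_{p+q=j}H^q(X,\bigwedge^p\mathcal T_X)$ \cite{Sw} therefore gives $\HH^8(X)\neq0$.

Let $\Lambda$ be the endomorphism algebra of any tilting object. Then $\HH^8(\Lambda)\cong\HH^8(X)\neq0$ by \cite{BH}. The projective dimension of $\Lambda$ as a bimodule equals $\gldim\Lambda$ \cite{H}, so $\gldim\Lambda\geq8$. But a quantum projective space $\cC$ has a tilting object whose endomorphism algebra has global dimension $\gldim\cC$, by \cite[Corollary 4.3 and Theorem 3.10]{MU}, and $\gldim\coh X=7$.
\end{proof}

\begin{remark}
The range $1\leq i\leq\ell$ in (B4) cannot be shortened to $1\leq i<\ell$ for any $\ell$. Take $\cC=(\coh X)^{\times\ell}$, $\cO=(T,0,\dots,0)$ and
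$$s(M_1,\dots,M_\ell)=(M_\ell\otimes\omega_X^{-1},M_1,\dots,M_{\ell-1}).$$
Then (B1), (B2) and (B3) hold, and so does the vanishing in (B4) for $i<\ell$. The first component of a tilting object for $\cC$ is a tilting object for $\coh X$, so $\cC$ is not a quantum projective space.
\end{remark}

\end{document}
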